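\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\ip[2]{\langle #1 , #2 \rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]

\begin{document}

\title{Short proofs of Lev's theorems on Fourier frames for mixed type measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the sum of an arc length measure and a hypersurface measure in $\R^d$. Lev proved that such a sum may have a frame of exponentials, but that it has none if the Gaussian curvature of the hypersurface is somewhere non-zero. We give simpler proofs of both results, and of the general theorems from which he derived them. For the first result we use frequencies in pairs, so that one component of the measure cancels. In Lev's example this reduces the problem to the Fourier sine series, and even yields a Riesz basis. The second result is obtained by integrating Bessel's inequality, with no counting of frequencies.
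\end{abstract}

\maketitle

% ====================================================================

\section{Introduction}

\subsection{}
All measures in this paper are non-zero, finite, positive Borel measures. For a countable set $\Lambda\subset\R^d$ we denote by $E(\Lambda)$ the system of functions $e_\lambda(x)=e^{2\pi i\ip{\lambda}{x}}$, $\lambda\in\Lambda$. It is called a \emph{Fourier frame} for a measure $\mu$ if, for some positive constants $A$ and $B$,
\[
A\|f\|^2\le\sum_{\lambda\in\Lambda}|\ip{f}{e_\lambda}|^2\le B\|f\|^2,
\qquad f\in L^2(\mu).
\]
The upper estimate is known as \emph{Bessel's inequality}. A frame is a \emph{Riesz basis} if in addition every element of $\ell^2(\Lambda)$ is the coefficient sequence $\{\ip{f}{e_\lambda}\}$ of some $f$ (see \cite{You01}).

A measure with a Fourier frame cannot mix discrete, absolutely continuous and singular continuous parts \cite{LW06, HLL13}. It was expected that it cannot mix parts of different dimensions either, see \cite[Conjecture 5.2]{DL14}. Lev \cite{Lev18} showed that this is false in general, but true under a curvature assumption. Our purpose is to give short proofs of these two results.

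\subsection{}
Lev's counterexample \cite[Theorem 1.1]{Lev18} consists of a segment and a cube perpendicular to it. We prove his theorem, for the same measure, in a stronger form.

\begin{theorem}\label{thm_example}
Let $d\ge3$, and let $\rho$ be arc length on $[0,1]\times\{0\}^{d-1}$ plus surface area on $\{0\}\times[0,1]^{d-1}$. Let $v_1,v_2,\dots$ be any enumeration of $\Z^{d-1}$, and put
\[
\Lambda=\{(\pm k/2,\,v_k) : k\ge1\}.
\]
Then $E(\Lambda)$ is a frame, and moreover a Riesz basis, in $L^2(\rho)$.
\end{theorem}

The construction in \cite{Lev18} is based on oversampling. Each frequency of each component is repeated many times, the number depending on the frame bounds, until the contribution of either component outweighs the error caused by the other. The same principle is used for unions of flat pieces in \cite[Section 4]{ILLW22}.

Here there is no error term to outweigh. The two exponentials with frequencies $(\pm k/2,v_k)$ agree on the cube, so their difference vanishes there, while on the segment it equals $2i\sin\pi kx$. The theorem then follows from Parseval's identity. The same cancellation gives Lev's general result \cite[Theorem 2.1]{Lev18}, in which the segment and the cube are replaced by arbitrary continuous measures with Fourier frames (Theorem~\ref{thm_sum} below). In that generality we keep a trace of his idea of repeating frequencies, but only for one component, and only twice.

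The closest precedent that we know for the use of pairs is due to Lai, Liu and Prince \cite[Theorem 1.1]{LLP21}. They placed two copies of one measure on the axes of $\R^2$, and obtained a Riesz basis from pairs of frequencies differing by a fixed vector. This requires the origin to lie outside the support, which is not the case here. We have not seen the Riesz basis assertion of Theorem~\ref{thm_example} in the literature.

\subsection{}
The second result shows that curvature rules out such examples.

\begin{theorem}\label{thm_curved}
Let $M$ and $S$ be non-empty open subsets of smooth submanifolds of $\R^d$, of dimensions $k$ and $d-1$ respectively, where $1\le k\le d-2$. Suppose that the Gaussian curvature of $S$ does not vanish identically. Then the sum of the area measures on $M$ and on $S$ has no Fourier frame.
\end{theorem}

For $k=1$ this is \cite[Theorem 1.2]{Lev18}, and for $k\le(d-1)/2$ it is \cite[Theorem 3.4]{Lev18}. As in that paper, it will be deduced from a criterion stated in terms of the Fourier transform (Theorem~\ref{thm_criterion}).

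The wider range of $k$ is not new. It follows from the work of Iosevich, Lai, Liu and Wyman \cite{ILLW22}, and the shortest derivation we know is that of Li and Liu \cite[Proposition 2.2]{LL25}. They bound the counting function of $\Lambda$ from above by an argument of Shi \cite{Shi21}, and contradict the divergence of a series $\sum|\lambda|^{-\beta}$. This divergence is supplied by the proof of \cite[Theorem 1.3]{ILLW22}, which truncates the lower frame inequality, averages it to bound the counting function from below, and then sums by parts.

Our proof needs neither of the two counting estimates, nor the divergence theorem. It integrates Bessel's inequality twice, and applies the lower frame inequality at one point. The only outside result required for Theorem~\ref{thm_curved} is the classical decay estimate for curved surfaces, on which the earlier proofs also rely.

% ====================================================================

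\section{Frames for mixed type measures}\label{sec_exist}

This section contains the proof of Theorem~\ref{thm_example}, followed by its extension to general components. The norm of a sequence always means its $\ell^2$ norm.

\subsection{}
Given continuous measures $\mu$ on $\R^n$ and $\nu$ on $\R^m$, let
\begin{equation}\label{eq_rho}
\rho=\mu\times\delta_0+\delta_0\times\nu .
\end{equation}
The two summands are carried by subspaces which meet only at the origin, where neither has an atom. Hence a function $f\in L^2(\rho)$ is the same thing as a pair $g=f(\cdot,0)\in L^2(\mu)$, $h=f(0,\cdot)\in L^2(\nu)$, and
\begin{equation}\label{eq_split}
\|f\|^2=\|g\|^2+\|h\|^2,\qquad
\ip{f}{e_{(u,v)}}=\ip{g}{e_u}+\ip{h}{e_v}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm_example}]
Here $\mu$ and $\nu$ are the Lebesgue measures on $[0,1]$ and $[0,1]^{d-1}$. For $k\ge1$ put
\[
s_k=\int_0^1 g(x)\sin\pi kx\,dx,\qquad
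a_k=\int_0^1 g(x)\cos\pi kx\,dx,\qquad
b_k=\ip{h}{e_{v_k}}.
\]
The systems $\{\sqrt2\sin\pi kx\}$ and $\{e_{v_k}\}$ are orthonormal bases in $L^2(\mu)$ and $L^2(\nu)$, and $\{\sqrt2\cos\pi kx\}$ is orthonormal. Thus $2\|s\|^2=\|g\|^2$, $\|b\|=\|h\|$ and $2\|a\|^2\le\|g\|^2$.

By \eqref{eq_split}, the coefficients of $f$ at the points $(\pm k/2,v_k)$ are
\[
c_k^{\pm}=a_k+b_k\mp is_k ,
\]
so the parallelogram law gives
\[
\sum_{\lambda\in\Lambda}|\ip{f}{e_\lambda}|^2=\|g\|^2+2\|a+b\|^2 .
\]
The right hand side is at most $3\|g\|^2+4\|h\|^2$. It is at least $\|g\|^2$, and also at least $2\|a\|^2+2\|a+b\|^2\ge\|b\|^2=\|h\|^2$. So $E(\Lambda)$ is a frame with bounds $1/2$ and $4$.

Finally, any two sequences $c^+,c^-\in\ell^2$ arise in this way: first choose $g$ so that $s=(c^--c^+)/(2i)$, and then $h$ so that $b=(c^++c^-)/2-a$. Hence the frame is a Riesz basis.
\end{proof}

\subsection{}
For a general measure there is no sine basis, and we form the pairs from the frequencies of a given frame.

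\begin{theorem}[{\cite[Theorem 2.1]{Lev18}}]\label{thm_sum}
If the continuous measures $\mu$ and $\nu$ have Fourier frames, then so does $\rho=\mu\times\delta_0+\delta_0\times\nu$.
\end{theorem}

\begin{proof}
List the frequencies of the two frames, without repetitions, as $u_1,u_2,\dots$ and $v_1,v_2,\dots$. Both lists are infinite, because the $L^2$ space of a continuous measure has infinite dimension. Let $\Lambda$ consist of the points
\begin{equation}\label{eq_pairs}
(u_{\lceil k/2\rceil},\,v_k),\qquad (u_{k+1},\,v_k)\qquad(k\ge1),
\end{equation}
which are all distinct. Write $a_k=\ip{g}{e_{u_k}}$ and $b_k=\ip{h}{e_{v_k}}$. By \eqref{eq_split}, the coefficients of $f$ at these points form the two sequences
\[
c=(a_1,a_1,a_2,a_2,\dots)+b,\qquad c'=(a_2,a_3,a_4,\dots)+b .
\]
The first bracket has norm $\sqrt2\,\|a\|$, and the second has norm at most $\|a\|$. Since $b$ cancels in $c-c'$, the triangle inequality gives
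\[
(\sqrt2-1)\|a\|\le\|c-c'\|,\qquad \|b\|\le\|c'\|+\|a\|,
\]
as well as $\|c\|,\|c'\|\le\sqrt2\,\|a\|+\|b\|$. So $\|c\|^2+\|c'\|^2$ lies between two positive absolute multiples of $\|a\|^2+\|b\|^2$. By the frame inequalities for $\mu$ and $\nu$, the latter is comparable to $\|g\|^2+\|h\|^2=\|f\|^2$.
\end{proof}

% ====================================================================

\section{A pure type principle for measures with Fourier decay}\label{sec_nonexist}

We now prove the general non-existence criterion, and then apply it to obtain Theorem~\ref{thm_curved}. We write $B(x,r)$ for the open ball with center $x$ and radius $r$.

\subsection{}
Let $\mu$ be a measure on $\R^d$, with Fourier transform $\widehat\mu(t)=\int e^{-2\pi i\ip{t}{x}}d\mu(x)$. Following \cite{Lev18}, we express the presence of a component of small dimension by the condition
\begin{equation}\label{eq_small}
\liminf_{r\to\infty}\; r^{\alpha-d}\int_{|t|<r}|\widehat\mu(t)|^2\,dt>0,
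\end{equation}
and that of a component of large dimension by the existence of a non-zero element $\varphi\in L^2(\mu)$ and a constant $C$ such that
\begin{equation}\label{eq_large}
|\ip{\varphi}{e_t}_{L^2(\mu)}|\le C|t|^{-\beta/2},\qquad t\ne0 .
\end{equation}

\begin{theorem}\label{thm_criterion}
A measure satisfying \eqref{eq_small} and \eqref{eq_large} with $0\le\alpha<\beta\le d$ has no Fourier frame.
\end{theorem}

This contains \cite[Theorem 3.3]{Lev18}, where it is assumed that $1/\alpha-1/\beta>1/d$.

The ingredients of the proof have all appeared before. Bessel's inequality is integrated over balls in \cite[Lemma 3.1]{Lev18} and \cite[Theorem 1.4]{ILLW22}. The existence of large gaps in $\Lambda$ is a version of the density argument in \cite{HLL13}, and the idea of testing the lower frame bound inside a gap comes from \cite[Lemma 3.2]{Lev18}. What shortens the proof is a weight centered in the gap, which allows the two frame inequalities to be compared term by term.

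\begin{proof}
Suppose that $E(\Lambda)$ is a frame with bounds $A$ and $B$. Bessel's inequality for the function $e_t$ reads
\begin{equation}\label{eq_bessel}
\sum_{\lambda\in\Lambda}|\widehat\mu(\lambda-t)|^2\le B\mu(\R^d),\qquad t\in\R^d .
\end{equation}
Let $R$ be large. Integrating \eqref{eq_bessel} over $|t|<R$, we see that $|\widehat\mu|^2$ is integrable over the union of the balls $B(\lambda,R)$. It is not integrable over $\R^d$, by \eqref{eq_small} and since $\alpha<d$. So some point lies in none of these balls. A translation of $\Lambda$ preserves the frame bounds, and hence \eqref{eq_bessel}, so we may assume that this point is the origin. Thus $|\lambda|\ge R$ for all $\lambda\in\Lambda$.

Put $\varepsilon=\beta-\alpha>0$. For each $\lambda\in\Lambda$, conditions \eqref{eq_large} and \eqref{eq_small} give
\[
|\ip{\varphi}{e_\lambda}|^2
\le \frac{C^2}{|\lambda|^{\alpha+\varepsilon}}
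\le \frac{C_1}{|\lambda|^{d+\varepsilon}}\int_{B(\lambda,|\lambda|/2)}|\widehat\mu(\lambda-t)|^2\,dt
\le C_2\int_{|t|>R/2}\frac{|\widehat\mu(\lambda-t)|^2}{|t|^{d+\varepsilon}}\,dt ,
\]
the last step because $R/2<|t|<2|\lambda|$ on the ball $B(\lambda,|\lambda|/2)$. The constants do not depend on $\lambda$ or $R$. Summing over $\lambda$ and using \eqref{eq_bessel}, we obtain
\[
A\|\varphi\|^2\le C_2B\mu(\R^d)\int_{|t|>R/2}\frac{dt}{|t|^{d+\varepsilon}}=C_3R^{-\varepsilon},
\]
which is false for large $R$.
\end{proof}

The condition $\alpha<\beta$ cannot be weakened to $\alpha\le\beta$. Lebesgue measure on a cube has an orthogonal basis of exponentials, and satisfies both hypotheses with $\alpha=\beta=d$.

\subsection{}
It remains to check the hypotheses for surface measures. We use the following standard estimate \cite[Section VIII.3.1]{Ste93}. Let $\sigma$ be the area measure on a smooth hypersurface $S\subset\R^d$, and let $\psi$ be a smooth, compactly supported function on $S$. If the Gaussian curvature is non-zero throughout the support of $\psi$, then
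\begin{equation}\label{eq_decay}
|\widehat{\psi\sigma}(t)|\le C|t|^{-(d-1)/2},\qquad t\ne0 .
\end{equation}
Condition \eqref{eq_small} for submanifolds is also known \cite{AH76, Str90}, but it has an elementary proof, which we include.

\begin{proof}[Proof of Theorem~\ref{thm_curved}]
Let $\mu$ be the sum of the two measures, and $\sigma$ the area measure on $S$. Choose $\psi\not\equiv0$ as above, and let $\varphi$ equal $\psi$ on $S\setminus M$ and zero elsewhere. Since $\sigma(M)=0$ we have $\varphi\mu=\psi\sigma$, so \eqref{eq_decay} gives \eqref{eq_large} with $\beta=d-1$.

The set $M$ contains the image of $[0,1]^k$ under a smooth embedding. This map is Lipschitz and its Jacobian is bounded below, so there is $c>0$ such that
\[
(\mu\times\mu)\{(x,y):|x-y|<\delta\}\ge c\,\delta^k,\qquad 0<\delta<1 .
\]
Let $r\ge1$, and let $Q=B(0,r/2)$, with volume $|Q|$. For $|z|<1/(3r)$ and $t\in Q$ we have $\cos2\pi\ip{t}{z}\ge1/2$, whence $|\widehat{\mathbf 1}_Q(z)|\ge|Q|/2$. By Fubini's theorem,
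\begin{align*}
|Q|\int_{|t|<r}|\widehat\mu(t)|^2\,dt
&\ge\int_Q\int_Q|\widehat\mu(s-t)|^2\,ds\,dt\\
&=\iint|\widehat{\mathbf 1}_Q(x-y)|^2\,d\mu(x)\,d\mu(y)
\ge\frac{c\,|Q|^2}{4\,(3r)^{k}} .
\end{align*}
As $|Q|$ is a constant multiple of $r^d$, this is \eqref{eq_small} with $\alpha=k$. Since $k<d-1$, Theorem~\ref{thm_criterion} applies.
\end{proof}

% ====================================================================

\section{Open problems}

We close with two questions about bases, suggested by Theorem~\ref{thm_example}.

\subsection{}
Suppose that the continuous measures $\mu$ and $\nu$ have Riesz bases of exponentials. Must the measure \eqref{eq_rho} have one? In the plane, the case where both supports contain the origin was left open in \cite{LLP21}. The proof of Theorem~\ref{thm_example} applies without change when $\nu$ is Lebesgue measure on $[-\frac12,\frac12]$, so it gives a Riesz basis for two unit segments forming the letter T. It does use the fact that the origin is an endpoint of the first segment, and we do not know the answer for two segments crossing at their midpoints.

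\subsection{}
The two-dimensional analogue of the measure in Theorem~\ref{thm_example} has an orthogonal basis of exponentials \cite[Theorem 1.3]{LLP21}. We do not know whether this remains true for some $d\ge3$.

% ====================================================================

\end{document}
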